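# Twisting Algebraically Special Space-Times: An Action Principle and Rotating Robinson–Trautman Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an action principle for the algebraically special Einstein space-times with diverging rays, allowing arbitrary twist and cosmological constant. It is a gauge theory on a Riemann surface, with reparametrizations of retarded time as the gauge group and the twist as the field strength. Its Euler–Lagrange equations are equivalent to the full Einstein equations, with no constraint to be added. In the same variables we prove that there exist twisting, radiating, algebraically special vacuum space-times whose null infinity has regular spherical sections and which settle down to a slowly rotating Kerr black hole.

---

The algebraically special space-times include the Kerr black hole and the Robinson–Trautman waves, and it is natural to ask whether they form a field theory of their own in fewer than four dimensions. Yoon [1] proposed such a theory for metrics adapted to a twist-free null vector field: a (1+1)-dimensional Yang–Mills action, gauged by the diffeomorphisms of a 2-surface. That action, however, does not single out the algebraically special class. Every metric has twist-free null fields locally, whereas the Goldberg–Sachs theorem asks for a shear-free one, and the shear-free rays of Kerr do twist. Moreover, two metric components are fixed before the variation, so only eight of the ten field equations follow. The formalism was later developed into a description of general space-times [2].

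The field equations of the algebraically special class itself have long been reduced to three independent variables [3,4], also with a cosmological constant [5,6]. Stephani [7] expressed them through a complex potential, and recent treatments are given in [8]. We know of no action for them. In this letter we supply one, for Petrov types II, D, III and N, with or without twist. The closest earlier construction is the Carroll–Chern–Simons action [9], with which we compare it below.

The same variables also settle an existence question. In the twist-free case, Chruściel [10] proved that Robinson–Trautman solutions exist for all late times and converge to Schwarzschild. With twist, conditions for asymptotic flatness are known and Kerr has been identified as the final state [11], but radiating solutions regular on the whole sphere have, to our knowledge, been obtained only in perturbation theory [12,13]. We shall construct such solutions of the full non-linear equations.

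We begin with the known reduction. Suppose that $R_{AB}=\Lambda g_{AB}$, and that a repeated principal null direction is diverging, meaning that its expansion and twist do not both vanish. The line element is then

$$ds^2=\frac{2(r^2+\Sigma^2)}{P^2}\,d\zeta\, d\bar\zeta-2\omega\,(dr+Wd\zeta+\bar Wd\bar\zeta+H\omega),\qquad \omega=du+Ld\zeta+\bar Ld\bar\zeta, \tag{1}$$

$$W=-(r+i\Sigma)\dot L+i\partial\Sigma,\qquad H=\frac K2-r\frac{\dot P}{P}-\frac{mr+M\Sigma}{r^2+\Sigma^2}-\frac\Lambda6(r^2+5\Sigma^2).$$

Here $P>0$, $L$ and $\mu=m+iM$ depend on $(u,\zeta,\bar\zeta)$, and a dot means $\partial_u$. We use the following notation.

1. We write $\partial=\partial_\zeta-L\partial_u$. A field $f$ has *weight* $n$ if $f\,du^n$ is invariant along the $u$-lines under $u\to u'(u,\zeta,\bar\zeta)$. Its covariant derivative is $Df=\partial f-n\dot Lf$. Thus $L$ is a connection for the diffeomorphisms of the line. The weights of $P$ and $\mu$ are 1 and 3.

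2. The field strength $s$, of weight $-1$, and the twist $\Sigma$ are given by $2is=\bar\partial L-\partial\bar L$ and $\Sigma=sP^2$. From the definitions,
$$[D,\bar D]f=2i(s\dot f+n\dot sf),\qquad\text{and}\qquad D\dot f=\partial_u(Df)\ \text{ if } n=0. \tag{2}$$
For $n=1$, $Df=\partial_\zeta f-\partial_u(Lf)$ is a divergence, so $D$ can be integrated by parts.

3. With $G=DP/P$ and $A=\bar D\Sigma$, we put
$$K=P^2(D\bar G+\bar DG),\qquad I=\bar D\bar G+\bar G^2,\qquad M_0=\Sigma K+P^2\,\mathrm{Re}\,DA,$$
$$Y=P^2DI-2\Lambda\Sigma A,\qquad N=\dot I+\tfrac i3\Lambda(\bar DA+2\bar GA).$$
The weights of $Y$ and $N$ are 2 and 1.

The Einstein equations for (1) are equivalent to [3–6]¹

$$D\mu=0,\qquad M=M_0-\tfrac43\Lambda\Sigma^3,\qquad P\,\partial_u(P^{-3}\mu)=DY. \tag{3}$$

The Petrov type is II or D where $\mu\ne0$. If $\mu\equiv0$, it is III where $Y\neq0$. If also $Y\equiv0$, it is N where $N\ne0$, and the metric is conformally flat otherwise.

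Now take as independent fields $P$ and a complex scalar $w$ with $\dot w\neq0$, and set

$$L=\frac{\partial_\zeta w}{\dot w},\qquad \mu=\kappa\,\dot w^3,\qquad \kappa=0\text{ or }1. \tag{4}$$

For $\kappa=1$, $w$ is Stephani's potential [7]. Since $\partial w=0$, (2) gives $D\dot w=0$, so the first equation of (3) is an identity. Our action is

$$\boxed{\,S[P,w]=\int\frac{du\,d^2\zeta}{P^2}\Big(\Sigma K-\tfrac23\Lambda\Sigma^3+\kappa\,\mathrm{Im}\,\dot w^3\Big).} \tag{5}$$

The integrand has weight 1, so $S$ is gauge invariant. It is also invariant under holomorphic changes of $\zeta$. Our first result is the following.

**(I)** *The pair $(P,w)$ is stationary for (5), under compactly supported variations, if and only if the metric (1), (4) satisfies $R_{AB}=\Lambda g_{AB}$. Near a generic point, every diverging Einstein space-time of type II or D arises in this way with $\kappa=1$, and every one of type III or N with $\kappa=0$.*

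To prove this we need four identities. With $Q=P\,\partial_u(\Sigma/P)$,

$$2P^2D\bar G=K+2iQ,\qquad P^2DA=M_0-\Sigma K+2i\Sigma Q, \tag{6}$$

$$P\,\partial_u(A/P)=\bar DQ+\Sigma\dot{\bar G},\qquad P^2DI=\tfrac12\bar DK+i\bar DQ+2i\Sigma\dot{\bar G}. \tag{7}$$

The identities (6) are the commutator (2) applied to $P$ and to $\Sigma$. The first of (7) follows by differentiating $A/P=(\bar D+\bar G)(\Sigma/P)$. For the second, the commutator applied to $\bar G$ gives $P^2DI=\bar D(P^2D\bar G)+2i\Sigma\dot{\bar G}$, and we insert (6).

Let $\simeq$ denote equality up to a divergence. The first term of the Lagrangian is $sK=\Sigma(\partial\bar G+\bar\partial G)$. Under $\delta P=\alpha P$ we have $\delta\Sigma=2\alpha\Sigma$ and $\delta G=\partial\alpha$, so

$$\delta(sK)\simeq\alpha\,\big[2sK+(D\bar D+\bar DD)\Sigma\big]=2\alpha P^{-2}M_0 .$$

The other two terms are homogeneous in $P$, of degrees $4$ and $-2$.

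Next vary $L$, holding $\bar L$ fixed; the complex conjugate is added at the end. We have

$$2i\,\delta s=\bar D\delta L,\qquad \delta G=-P^{-1}\partial_u(P\,\delta L),\qquad \delta(\partial\bar G)=-\dot{\bar G}\,\delta L .$$

Therefore, by (7),

$$\delta(sK)\simeq\Big[\tfrac i2\bar DK-\Sigma\dot{\bar G}-P\,\partial_u(A/P)\Big]\delta L=iP^2(DI)\,\delta L .$$

The cosmological term contributes $-2\Lambda\Sigma^2\delta s\simeq-2i\Lambda\Sigma A\,\delta L$, and the sum is $iY\delta L$.

The variation of $L$ is induced by that of $w$. If $\delta w=\eta\dot w$, varying $\partial w=0$ gives $\delta L=D\eta$, so $iY\delta L\simeq-i\eta\,DY$. The last term of (5) contributes

$$\frac{3\kappa}{2i}P^{-2}\dot w^2\,\partial_u\delta w\simeq\frac{3i\kappa}{2}\,\eta\dot w\,\partial_u(P^{-2}\dot w^2)=i\eta P\,\partial_u(P^{-3}\mu).$$

Collecting terms,

$$\delta S=\int du\,d^2\zeta\,\Big\{\frac{2\alpha}{P^2}\Big(M_0-\tfrac43\Lambda\Sigma^3-M\Big)+\Big(i\eta\big[P\,\partial_u(P^{-3}\mu)-DY\big]+\text{c.c.}\Big)\Big\}. \tag{8}$$

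The Euler–Lagrange equations are thus exactly the last two equations of (3).

It remains to find $w$ for a given solution of (3). It suffices to have a field $f\ne0$ of weight 1 with $Df=0$. For then $w_0=\int f\,du$ satisfies $\partial_u(\partial w_0)=0$. Subtracting from $w_0$ a local solution $w_1(\zeta,\bar\zeta)$ of $\partial_\zeta w_1=\partial w_0$, we obtain $\partial w=0$ and $\dot w=f$.

For types II and D we take $f=\mu^{1/3}$, and for type III we take $f=Y^{1/2}$, as in the embedding arguments of [5]. For type N we take $f=N$. Indeed, (2), (6) and (7) give

$$\begin{aligned}P^2D(\bar DA+2\bar GA)&=\bar D(P^2DA)+(K+2iQ)A+2iP^2\partial_u(sA)\\&=\bar DM_0-2\Sigma P^2DI+6iP^2\partial_u(sA).\end{aligned}$$

When $\mu=Y=0$, the first two terms of the last line cancel, and $D\dot I=2\Lambda\,\partial_u(sA)$. Hence $DN=0$, which completes the proof of (I).

The first two terms of (5) are of Carroll–Chern–Simons type. The quantities $M_0$, $\Sigma^3$, $DI$ and $\Sigma A$ correspond to Carrollian Cotton tensors, whose variational origin is known [9]. Those terms alone, with $L$ varied freely, would give only the solutions with $\mu=Y=0$. The other Petrov types come from varying the potential instead and adding the cubic term.

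The twist is essential even for twist-free solutions, since (5) vanishes identically for real $w$. For $\kappa=1$ and $w=u+i\varphi$, the Lagrangian to first order in $\varphi$ is

$$3P^{-2}\dot\varphi+K\,\partial_\zeta\partial_{\bar\zeta}\varphi .$$

So the twist potential is conjugate to the area element $P^{-2}$, and its variation gives the Robinson–Trautman equation $P^2\partial_\zeta\partial_{\bar\zeta}K+6\dot P/P=0$.

We now turn to global solutions, with $\Lambda=0$ and $\kappa=1$. We work in the gauge $P=1+\frac12\zeta\bar\zeta$ of the unit sphere [14], so that the only unknown is a function $w$ on $\mathbb R\times S^2$. On fields of spin weight $q$ define

$$\mathcal Df=P^{1-q}\partial(P^qf)=\eth f-\beta\dot f,\qquad \beta=\eth w/\dot w,\qquad \sigma=\mathcal D^2u=-\mathcal D\beta .$$

In this normalization the Laplacian on scalars is $\Delta=2\eth\bar\eth$.

With $V=Pu$ one has $M_0=P^3\,\mathrm{Im}\,\partial^2\bar\partial^2V$ and $PI=\partial_u\bar\partial^2V$ [3]. Also $D(P^2DI)=PD^2(PI)-P^2|I|^2$, because $D^2P=P\bar I$. Since $\bar\partial^2V=\bar\sigma/P$ and $\partial^2\bar\partial^2V=P^{-3}\mathcal D^2\bar\sigma$, the field equations say that $\dot w^3-\mathcal D^2\bar\sigma$ is real and has $u$-derivative $-|\dot\sigma|^2$. They are therefore satisfied if

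$$\dot w^3-\mathcal D^2\bar\sigma=1+\int_u^\infty|\dot\sigma|^2du'. \tag{9}$$

The Kerr metric of unit mass is the solution $w_a=u+ia\cos\theta$, for which $\sigma=0$ and $\Sigma=-a\cos\theta$.

Linearizing (9) at $w=u$ gives $3\dot\psi+\eth^2\bar\eth^2\bar\psi=0$. On spherical harmonics of degree $l$,

$$\eth^2\bar\eth^2=3\gamma_l,\qquad \gamma_l=\tfrac1{12}(l-1)l(l+1)(l+2).$$

Real modes decay like $e^{-\gamma_lu}$, while imaginary ones, which carry the twist, grow like $e^{\gamma_lu}$ [12]. The initial value problem is thus ill-posed. Furthermore, where $\beta\ne0$ equation (9) contains four $u$-derivatives while this linearization contains one, so a direct iteration loses derivatives. Nevertheless the following holds.

**(II)** *Let $k\ge15$. Let $h=\sum_{l\ge2}h_l$ be any non-zero smooth real function on $S^2$ with no harmonics of degree $l\le1$, and put $\psi_*=\sum e^{-\gamma_lu}h_l$. For all sufficiently small real $a$ and $\lambda$, equation (9) has a solution $w=w_a+\psi$ on $[0,\infty)\times S^2$ with*

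$$\|e^u\psi\|_{H^k}\le C|\lambda|,\qquad \|e^u(\psi-\lambda\psi_*)\|_{H^{k-4}}\le C|\lambda|\,(|a|+|\lambda|). \tag{10}$$

*The resulting algebraically special vacuum metric is of class $C^{k-5}$ for $u>0$, $r>0$. It has a null infinity $(0,\infty)\times S^2$, and converges exponentially to Kerr as $u\to\infty$. If $a\lambda\neq0$, it is both twisting and radiating.*

In place of initial data we prescribe a source in $u<0$ and solve on the whole line, using elliptic regularization in the manner of Kohn and Nirenberg [15].

Let $\mathcal H^j$ be the space with norm $\|f\|_j=\|f\cosh u\|_{H^j(\mathbb R\times S^2)}$. Write $\|f\|=\|f\|_0$ and $|f|_j=\sum_{i\le j}\|\partial_u^if\|$. Fix a smooth $\chi(u)$ equal to 0 for $u\le-1$ and to 1 for $u\ge0$. Let $\mathcal Y$ be the complex span of the harmonics with $l\le1$. For $w=w_a+\psi$, $c\in\mathcal Y$ and $0\le\nu\le1/64$, define

$$\Phi_a(\psi,c)=\dot w^3-1-\mathcal D^2\bar\sigma-\chi\int_u^\infty|\dot\sigma|^2du'+\nu\,\partial_u^4\bar\psi-\dot\chi\,c. \tag{11}$$

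The operator $\chi\int_u^\infty$ is bounded on each $\mathcal H^j$ by Young's inequality. Hence $\Phi_a$ is a smooth map from a neighbourhood of zero in $\mathcal H^k\times\mathcal Y$ to $\mathcal H^{k-4}$, with $\Phi_a(0,0)=0$.

The heart of the proof is an a priori estimate. For each $k\ge10$ there are $\epsilon>0$ and $C$, *independent of $\nu$*, such that

$$\|\psi\|_k+|c|\le C\,\|\Phi_a(\psi,c)\|_k\qquad\text{if }\ \psi\in\textstyle\bigcap_j\mathcal H^j,\quad |a|+\|\psi\|_k\le\epsilon. \tag{12}$$

We prove it in steps 1–3, where all constants are independent of $\nu$ and $\epsilon$, and $\Phi$ stands for $\Phi_a(\psi,c)$. Steps 4 and 5 construct the solution.

*1. The linear problem.* The derivative of $\Phi_0$ at zero is

$$\mathcal L_0(\psi,c)=3\dot\psi+(\eth^2\bar\eth^2+\nu\partial_u^4)\bar\psi-\dot\chi c .$$

Fourier transforms in $u$ of elements of $\mathcal H^j$ are holomorphic in the strip $|\mathrm{Im}\,\tau|<1$, and their norms are computed on its edges. On the real and imaginary parts of $\psi$, $\mathcal L_0$ multiplies by

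$$p_l^\pm(\tau)=3i\tau\pm(3\gamma_l+\nu\tau^4).$$

In the closed strip $\mathrm{Re}\,\tau^4\ge\frac12|\tau|^4-32$. For $l\ge2$ we have $\gamma_l\ge2$, and so $|\mathrm{Re}\,p_l^\pm|\ge\gamma_l+\frac12\nu|\tau|^4$. For $l\le1$,

$$|p_l^\pm/\tau|\ge\max\big(3-3\nu|\tau|^2,\ \nu|\tau|^3-3\big)\ge1 .$$

The only zero is then the simple one at $\tau=0$, and the resulting solvability condition determines $c$, because $\int\dot\chi\,du=1$. It follows that $\mathcal L_0:\mathcal H^{j+4}\times\mathcal Y\to\mathcal H^j$ is invertible for $\nu>0$, and that for all $\nu$, including $\nu=0$,

$$\|(1-\Delta)^2\psi\|_j+|c|\le C\|\mathcal L_0(\psi,c)\|_j. \tag{13}$$

The difference $\Phi_a-\mathcal L_0$ does not involve $\nu$ or $c$, and Taylor's formula gives

$$\|\Phi-\mathcal L_0(\psi,c)\|_{k-4}\le C(|a|+\|\psi\|_k)\|\psi\|_k. \tag{14}$$

We also have $\|\psi\|_k\le C(\|(1-\Delta)^2\psi\|_{k-4}+|\psi|_k)$. For small $\epsilon$ these inequalities yield

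$$\|\psi\|_k\le C(\|\Phi\|_k+|\psi|_k),\qquad \|\psi\|_2+|c|\le C(\|\Phi\|_k+\epsilon|\psi|_k). \tag{15}$$

Only the $u$-derivatives remain to be controlled.

*2. A commutator inequality.* For scalars $f\in\bigcap_j\mathcal H^j$ we claim that

$$\|\bar{\mathcal D}^2f\|\le C\big(\|\mathcal D^2f\|+\|f\|+\epsilon\|\dot f\|\big). \tag{16}$$

Let $n_j$ be the sum of the norms $\|Xf\|$ over all words $X$ of length at most $j$ in $\mathcal D$ and $\bar{\mathcal D}$. For the Hermitian product $(\cdot,\cdot)$ of $\mathcal H^0$, the adjoint of $\mathcal D$ is $-\bar{\mathcal D}$ plus a coefficient bounded in $C^1$. Hence $n_1^2\le Cn_2\|f\|$, and for any two letters $X_1,X_2$,

$$\|X_1X_2f\|^2=(\bar X_2\bar X_1X_1X_2f,f)+O(n_1n_2).$$

Each of the four words on the right contains $\mathcal D$ twice and $\bar{\mathcal D}$ twice. They therefore differ by terms made of two letters and one commutator $[\mathcal D,\bar{\mathcal D}]=2i\Sigma\,\partial_u+\text{const}$. The constant contributes $O(n_2\|f\|)$. In the other part we move $\Sigma\partial_u$ to the right, using

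$$e\,\partial_u\mathcal D=\mathcal D\,e\,\partial_u-(\mathcal De+e\dot\beta)\,\partial_u$$

and its conjugate, valid for any coefficient $e$. We then integrate the remaining letters by parts. Since $\Sigma=O(\epsilon)$ in $C^2$, the result is $O(\epsilon\|\dot f\|n_2)$. Thus

$$n_2^2\le C\big(\|\mathcal D^2f\|^2+n_2^{3/2}\|f\|^{1/2}+\epsilon\|\dot f\|n_2\big),$$

which implies (16).

*3. The energy estimate.* Here we use the potential $w$ as a complex time. Put

$$Z=\dot w^{-1}\partial_u,\qquad U_j=Z^ju,\qquad \langle f_1,f_2\rangle=\int f_1f_2\,\cosh^2\!w\ \dot w\,du\,d\Omega,$$

where $f_1$ and $f_2$ have opposite spin weights. From $\mathcal Dw=0$ we get $\mathcal D\dot w=\dot\beta\dot w$, and so $\dot w\,\mathcal Df=\eth(\dot wf)-\partial_u(\beta\dot wf)$. This gives three exact identities:

$$[Z,\mathcal D]=0,\qquad \mathcal D^2U_j=Z^j\sigma,\qquad \langle\mathcal Df_1,f_2\rangle=-\langle f_1,\mathcal Df_2\rangle. \tag{17}$$

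The weight in the pairing is $(1+O(\epsilon))\cosh^2u$. Define

$$E_j=|\psi|_j+|\sigma|_j+\nu^{1/2}|\psi|_{j+2},\qquad \mathcal E=E_k\big(E_{k-1}+\epsilon E_k+\|\Phi\|_k\big).$$

The Leibniz rule gives, with errors measured in $\|\cdot\|$,

$$\begin{aligned}
U_j&=-\partial_u^j\psi+O(\epsilon|\psi|_j) &&(2\le j\le k+2),\\
Z^j\sigma&=\partial_u^j\sigma+O(\epsilon E_j) &&(j\le k,\ \text{and likewise for }\bar\sigma),\\
Z^{k-2}\partial_u^4\bar\psi&=\partial_u^{k+2}\bar\psi+O(\epsilon|\psi|_{k+2}),\\
Z^k(\dot w^3)=Z^k(U_1^{-3})&=-3\dot w^4ZU_k+O(\epsilon|\psi|_k),\\
Z^k\Big(\chi\int_u^\infty|\dot\sigma|^2du'\Big)&=O(\epsilon E_k).
\end{aligned} \tag{18}$$

To check the errors, estimate in $\|\cdot\|$ the factor of each product that carries the most $u$-derivatives. Apart from powers of $\dot w=1+O(\epsilon)$, every other factor contains at most $(k+5)/2\le k-2$ derivatives of $\psi$. It is therefore uniformly $O(\epsilon)$ by Sobolev's inequality. In the same way $\|Z^k\Phi\|\le C\|\Phi\|_k$.

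Apply $-Z^k$ to (11), and bound $c$ by (15). We obtain

$$3\dot w^4ZU_k+\mathcal D^2Z^k\bar\sigma-\nu Z^k\partial_u^4\bar\psi=O(\|\Phi\|_k+\epsilon E_k). \tag{19}$$

First pair (19) with $U_k$. The first term is $\frac32\int\dot w^4\cosh^2\!w\;\partial_u(U_k^2)$, which is $O(\|U_k\|^2)$ after an integration by parts. By (17) and (18), the second term is

$$\langle Z^k\bar\sigma,Z^k\sigma\rangle=\|\partial_u^k\sigma\|^2+O(\mathcal E).$$

Two integrations by parts turn the third term into

$$-\nu\int(Z^{k-2}\partial_u^4\bar\psi)\,Z^2(U_k\cosh^2\!w)\,\dot w\,du\,d\Omega=\nu\|\partial_u^{k+2}\psi\|^2+O(\mathcal E).$$

Consequently

$$\|\partial_u^k\sigma\|^2+\nu\|\partial_u^{k+2}\psi\|^2\le C\big(\|\partial_u^k\psi\|^2+\mathcal E\big). \tag{20}$$

Next pair (19) with $\bar U_{k-1}$. Since $\partial_u\bar U_{k-1}=\dot{\bar w}\,\bar U_k$, one integration by parts shows that the first term is $-3\|\partial_u^k\psi\|^2+O(\mathcal E)$. The second term is $\langle Z^k\bar\sigma,\mathcal D^2\bar U_{k-1}\rangle$. It is $O(\mathcal E)$, because (16) and (17) give

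$$\|\bar{\mathcal D}^2U_{k-1}\|\le C\big(\|Z^{k-1}\sigma\|+\|U_{k-1}\|+\epsilon\|U_k\|\big)\le C(E_{k-1}+\epsilon E_k).$$

After two integrations by parts, the third term is $O(\nu|\psi|_{k+2}|\psi|_{k+1})=O(\mathcal E)$. Consequently

$$\|\partial_u^k\psi\|^2\le C\mathcal E. \tag{21}$$

Together, (20) and (21) give $E_k^2\le C\mathcal E$. For small $\epsilon$ this means $E_k\le C(E_{k-1}+\|\Phi\|_k)$. Interpolation in $u$ gives $E_{k-1}\le\delta E_k+C_\delta E_0$ for every $\delta>0$, and $E_0\le C\|\psi\|_2$. By the second inequality of (15) we conclude that $E_k\le C\|\Phi\|_k$. Inserting this into (15) proves (12).

*4. Solving the regularized equation.* Fix $\nu>0$ and $k\ge15$. Choose $\epsilon$ so that (12) holds at all orders from 10 to $k$, and let $|a|\le\epsilon/2$. The fourth-order part of (11) acts on $\bar\psi$ only, and its coefficients depend on first derivatives of $\psi$. If $i\xi$ is the symbol of $\eth$, its symbol is

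$$\dot{\bar w}^{-1}|\xi-\beta\tau|^4+\nu\tau^4 .$$

The real part is uniformly positive definite, so the equation is elliptic. Interior elliptic estimates, summed over unit intervals of $u$, hold in the spaces $\mathcal H^j$ with constants depending on $\nu$. In particular, a small $\mathcal H^k$ solution of $\Phi_a=f$, with $f$ smooth and compactly supported, lies in every $\mathcal H^j$ and so obeys (12).

Let $\mathcal L_a$ be the derivative of $\Phi_a$ at zero. Apply (12) to $(t\psi,tc)$, let $t\to0$, and use the elliptic estimate. This gives

$$\|\psi\|_{j+4}+|c|\le C_\nu\|\mathcal L_a(\psi,c)\|_j\qquad(10\le j\le k).$$

By step 1 and the method of continuity in $a$, $\mathcal L_a$ is invertible at these orders. Now write

$$\Phi_a(\psi,c)=\mathcal L_a(\psi,c)+\mathcal B(\psi)\bar\psi+\mathcal R(\psi).$$

Here $\mathcal B(\psi)$ is the change in the fourth-order part, and its coefficients decay exponentially. The remainder $\mathcal R$ is at least quadratic and contains at most three derivatives. By Rellich's theorem and this decay, $\mathcal B$ and $\mathcal R$ are compact maps of $\psi\in\mathcal H^k$, with values in the operators $\mathcal H^k\to\mathcal H^{k-4}$ and in $\mathcal H^{k-4}$ respectively.

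For $0\le t\le1$ the operator $T_t(\phi,c)=\mathcal L_a(\phi,c)+t\mathcal B(\psi)\bar\phi$ is elliptic. The elliptic estimate and the invertibility of $\mathcal L_a$ at order $k-5$ give

$$\|\phi\|_k+|c|\le C_\nu\big(\|T_t(\phi,c)\|_{k-4}+\|\mathcal B(\psi)\bar\phi\|_{k-5}\big).$$

The last term is compact in $\phi$. So every $T_t$ is semi-Fredholm and has the index of $T_0$, which is zero. The derivative of $\Phi_a$ differs from $T_1$ by a compact operator, and hence $\Phi_a$ is Fredholm of index zero.

It is also proper on the ball $\|\psi\|_k+|c|\le\epsilon/2$, jointly in $a$. Indeed, if the images of a sequence converge, pass to a subsequence along which $a$, $\mathcal B$ and $\mathcal R$ converge. A fixed Fredholm operator then maps this bounded sequence to a convergent one, so a further subsequence converges.

We now use the mod 2 degree [16] in the following form. Suppose a smooth homotopy of Fredholm maps of index zero is proper on a closed ball and has no zeros on its boundary. If the initial map has exactly one zero, and that zero is non-degenerate, then the final map has a zero.

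Take the homotopy $\Phi_{ta}-tf$, with $f$ smooth and compactly supported and $\|f\|_k$ small. By (12) there are no zeros on the boundary, and at $t=0$ the only zero is the origin. It is non-degenerate by step 1. Hence $\Phi_a(\psi,c)=f$ has a solution with $\|\psi\|_k+|c|\le C\|f\|_k$. Neither $C$ nor the smallness required of $f$ depends on $\nu$.

*5. Removing the regularization.* Extend $\psi_*$ to a smooth real function vanishing for $u\le-1$, and take

$$f=\lambda\,(3\dot\psi_*+\eth^2\bar\eth^2\psi_*).$$

This source is supported in $-1\le u\le0$. As $\nu\to0$, a subsequence of the solutions from step 4 converges weakly in $\mathcal H^k\times\mathcal Y$ and locally in $C^4$. The integral in (11) converges too, by the uniform exponential decay. The limit solves $\Phi_a=f$ with $\nu=0$, which for $u\ge0$ is (9), and it satisfies the first bound of (10). For $\nu=0$ we also have

$$\mathcal L_0(\psi-\lambda\psi_*,c)=\mathcal L_0(\psi,c)-\Phi_a(\psi,c).$$

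The second bound of (10) then follows from (13) and (14).

It remains to read off the geometry. We have $w\in C^{k-2}$, and (1) contains three derivatives of $w$, so the metric is $C^{k-5}$. It is regular on the whole sphere because $w$ is a global function and (1) is covariant under holomorphic changes of $\zeta$. In the coordinate $1/r$, the metric $r^{-2}ds^2$ extends to $1/r=0$, where it equals $2P^{-2}d\zeta\, d\bar\zeta+2\omega\,d(1/r)$. This is non-degenerate, and the boundary is null. By (10), the coefficients of (1) approach those of Kerr like $e^{-u}$, locally uniformly in $r>0$. In particular $\Sigma\to-a\cos\theta$, so the rays twist if $a\ne0$.

The leading coefficients of the Weyl scalars $\Psi_2,\Psi_3,\Psi_4$, at orders $r^{-3},r^{-2},r^{-1}$, are up to sign $\dot w^3$, $P^3\partial I$ and $P^2\dot I=\ddot{\bar\sigma}$ [3]. By (10),

$$\ddot\sigma=-\lambda\,\eth^2\ddot\psi_*+O\big(|\lambda|(|a|+|\lambda|)\big),$$

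and $\eth^2\ddot\psi_*\not\equiv0$. The radiation field is therefore non-zero for small $a$ and small $\lambda\ne0$, which completes the proof of (II). Since $\partial I=O(\lambda)$, the type D condition $3\Psi_2\Psi_4=2\Psi_3^2$ also fails on an open set, where the metric is of type II.

To conclude, the diverging algebraically special Einstein space-times are, near generic points, exactly the stationary points of the gauge-invariant action (5). The potential that makes the equations variational also gives the identities (17). With them we obtained rotating counterparts of the Robinson–Trautman space-times, with no symmetry assumed and with a freely chosen wave profile at leading order. They are constructed only for $u>0$ and are not asymptotically simple, so there is no conflict with Mason's rigidity theorem [17]. We have not treated the non-diverging (Kundt) class. The existence result is limited to small rotation and amplitude and to finite, though arbitrarily high, differentiability. Whether it extends to all $|a|<m$ and to $C^\infty$ remains open.

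---

¹ For $\Lambda=0$ see [3, Ch. 29]. For $\Lambda\neq0$ and $\Sigma\ne0$, equations (3) and the Petrov criteria are Theorem 1 of [6], whose variables are $p=-sP$, $c=-Ds/s$, $n=-is^3\mu/4$ and $\partial_0=-2s\,\partial_u$. For $\Sigma\equiv0$ they are the Robinson–Trautman equations [3, Ch. 28]. These two cases cover a dense open set, so by continuity the equivalence holds wherever the metric has the form (1). A *generic point* is one near which the Petrov type is constant and the twist is either non-zero or identically zero.
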